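# The exact limit set by control-signal phase noise on qubit inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of oscillator phase noise on qubit fidelity is usually evaluated for prescribed pulses, so it is unclear how much of the error is unavoidable and which offset frequencies cause that part. We solve this problem for population inversion. For colored Gaussian noise and a bounded Rabi frequency, minimizing the leading-order error over all pulses is exactly equivalent to a convex problem, solved by a resonant single-axis pulse. For spectra with a white floor and unrestricted Rabi frequency, the minimum is $(\pi^2/2)\big/\int_0^\infty df/[f^2\mathcal L(f)]$, where $\mathcal L$ is the single-sideband phase noise. We also prove a lower bound that holds to all orders in the noise, for pulses of any duration and for systems with leakage levels. For a qubit, this bound is asymptotically attained. The offsets that limit the best possible inversion are those where $f\mathcal L(f)$ is smallest.

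## Introduction

As qubit coherence improves, the oscillator that generates the control pulses becomes a visible part of the error budget. Pulses can be redesigned much more easily than oscillators. It is therefore useful to know the error that an oscillator imposes however well the pulses are chosen.

Ball *et al.* [1] treated oscillator noise with filter functions [2,3] and stressed the role of far-from-carrier components. Later work examined control electronics [4] and lasers [5–7]. Barsotti *et al.* [8] simulated trains of rectangular and DRAG pulses. They found that, at equal power, offsets near the Rabi frequency are the most harmful, and that distant offsets act mainly through residual amplitude modulation (AM). For realistic spectra, they found that the strong low-offset components dominate. Borisov and Safin [9] recently showed how the dominant band moves with gate duration, and Cao *et al.* [10] derived a filter function for Clifford gates. All these studies fix the pulses in advance.

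Pulses have also been optimized against colored noise, variationally [11] and numerically [12]. The closest exact result is due to Lu *et al.* [13]. They proved that, at leading order and for a given peak Rabi frequency, a flat $\pi$-pulse is optimal against *white* frequency noise, and they left colored noise open. Nonperturbative limits are known for storage under ideal instantaneous pulses [14] and for frequency estimation [15].

Here we determine the optimum over all pulses for colored noise and control the higher orders rigorously. To our knowledge, neither has been done before. We proceed in two steps. First, we show that one component of the qubit trajectory bounds the leading-order error and ranges over a convex set. Second, we extract from the noise an independent phase kick that occurs while the state crosses the equator. The reciprocal-spectrum integral that emerges is familiar from Kolmogorov's interpolation theory [16], and the kick is a Cameron–Martin shift [17]. All results are analytical.

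## Method

We use the frame rotating at the carrier frequency, the rotating-wave approximation, and $\hbar=1$. The system is finite-dimensional. Its excitation number $N$ has eigenvalues in $\{0,\dots,n_{\max}\}$, and $|0\rangle,|1\rangle$ have eigenvalues 0 and 1. A control is any integrable Hamiltonian $H(t)$ that vanishes outside some interval $[0,T]$. Phase noise $\phi(t)$ turns it into

$$H_\phi(t)=e^{-i\phi(t)N}H(t)\,e^{i\phi(t)N},$$

with propagator $U_\phi$. We write $U$ for the noiseless propagator.

We define the Rabi frequency as $\Omega(t)=2\|[N,H(t)]\|$, which is the usual one for a qubit. A control is *admissible* if $\Omega(t)\le\Omega_m$. Its duration, phase, detuning and anharmonicity are unrestricted. Duhamel's formula gives, for two phase histories,

$$\|U_\phi(t,s)-U_\chi(t,s)\|\le\frac{\Omega_m}{2}\int_s^t|\phi-\chi|\,dt'. \tag{1}$$

The inversion error is $p=1-|\langle1|U_\phi(T,0)|0\rangle|^2$, with noise average $P=\mathbb E\,p$. It is unchanged by a constant shift of $\phi$, and it is the same in the qubit and oscillator frames. In either frame, the average infidelity of a qubit NOT gate is at least $2P/3$.

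The phase is a centered Gaussian process with stationary increments. Its two-sided frequency-noise power spectral density (PSD) is $S(\omega)=\omega^2\mathcal L(f)$, with $f=|\omega|/2\pi$ and $\mathcal L$ in linear units. Thus

$$\mathbb E\Big|\int u\,d\phi\Big|^2=\|u\|_S^2\equiv\int S(\omega)\,|\hat u(\omega)|^2\,\frac{d\omega}{2\pi}.$$

We consider two classes of spectra, with no other restriction on their shape.

- **Class A.** $S$ lies between two positive constants. The noise floor eventually rolls off, and flicker noise has a low-frequency cutoff.
- **Class B.** $S/(1+\omega^2)$ lies between two positive constants. This is an ideal white phase floor, which we use only at leading order.

The norm $\|\cdot\|_S$ is equivalent to the $L^2$ norm in class A and to the Sobolev $H^1$ norm in class B.

Call a control *exact* if it reaches the target without noise. Let $N(t)=U(t,0)^\dagger N\,U(t,0)$, so that $\|\dot N\|=\Omega/2$. To first order, $U_\phi=U\,(1-i\int\phi\dot N\,dt)$. Integrating by parts gives the standard leading-order error [3] of an exact control:

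$$\varepsilon=\tfrac14\|W\|_S^2,\qquad W(t)=2\,(1-|0\rangle\langle0|)\,N(t)|0\rangle. \tag{2}$$

The vector $W$ vanishes outside $[0,T]$, and $|W(t)|$ is twice the standard deviation of $N$ at time $t$.

For a qubit, $N(t)=(1-\mathbf r(t)\cdot\boldsymbol\sigma)/2$, where $\mathbf r$ is a unit vector with speed $|\dot{\mathbf r}|=\Omega$. In this case $\|W\|_S^2=\|r_x\|_S^2+\|r_y\|_S^2$.

## Results and Discussion

### Spectral components acting on a given sequence

We begin by bounding what Eq. (2) omits. Here the target may be either pole, so trains of $\pi$-pulses are included.

**Result 1.** *Consider an exact qubit control with $b=\frac12\int\Omega\,dt$. Suppose $\phi$ is centered and Gaussian, with variance at most $\sigma^2$ during the pulses. Then*

$$(\sqrt\varepsilon-R_3)_+^2\le P\le(\sqrt\varepsilon+R_3)^2+R_2^2, \tag{3}$$

*where $R_2=\frac{\sqrt3}{2}b(1+b)\sigma^2$ and $R_3=\frac{\sqrt{15}}{6}b(1+3b+b^2)\sigma^3$.*

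*Proof.* Let $A(\lambda)$ be the amplitude of the wrong final state under the noise $\lambda\phi$. Then $A(0)=0$ and $\mathbb E|A'(0)|^2=\varepsilon$. Split $A(1)$ into parts even and odd in $\phi$. Since $\phi$ and $-\phi$ have the same law, $P=\mathbb E|A_{\rm even}|^2+\mathbb E|A_{\rm odd}|^2$.

Put $M_k=\frac12\int\Omega|\phi|^k dt$. Repeated use of Duhamel's formula and Hölder's inequality gives, for every $\lambda$,

$$|A''|\le M_2+M_1^2\le(1+b)M_2,$$
$$|A'''|\le M_3+3M_1M_2+M_1^3\le(1+3b+b^2)M_3 .$$

Taylor's theorem gives $|A_{\rm even}|\le\frac12\sup|A''|$ and $|A_{\rm odd}-A'(0)|\le\frac16\sup|A'''|$. By Minkowski's inequality, the rms values of $M_2$ and $M_3$ are at most $\sqrt3\,b\sigma^2$ and $\sqrt{15}\,b\sigma^3$. Equation (3) follows. ∎

This is a rigorous form of the decomposition in Ref. [8]. The term $\varepsilon$ is the double-sideband contribution, and $R_2^2$ bounds the residual AM.

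For example, take $n$ rectangular $\pi$-pulses with period $T_p$ and a narrow noise band of variance $\sigma^2$ at offset $\omega$. Equation (2) gives

$$\varepsilon=\sigma^2\left[\frac{\Omega\omega\cos(\pi\omega/2\Omega)}{\Omega^2-\omega^2}\right]^2\left|\sum_{k=1}^{n}(-1)^ke^{ik\omega T_p}\right|^2 .$$

This falls as $\omega^{-2}$ far from the carrier. For long trains it has resonances at odd multiples of $\pi/T_p$, the first of which equals $\Omega$ when there are no gaps. The ranking of offsets therefore depends on the sequence. We now remove this dependence.

### Optimization over all control pulses

Let $K$ be the set of Lipschitz functions $w:\mathbb R\to\mathbb R$ satisfying

$$w(0)=1,\qquad w^2+\dot w^2/\Omega_m^2\le1\quad\text{almost everywhere}. \tag{4}$$

This set is convex. The second condition is equivalent to requiring that $|w|\le1$ and that $\arccos w$ be $\Omega_m$-Lipschitz. To see this at the points where $|w|=1$, differentiate $\arccos(\rho w)$ and let $\rho\uparrow1$. Hence $K$ is also compact under locally uniform convergence.

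**Result 2.** *For $S$ in class A or B, the infimum of $\varepsilon$ over all exact admissible qubit inversions is*

$$\varepsilon_*(S,\Omega_m)=\tfrac14\min_{w\in K}\|w\|_S^2. \tag{5}$$

*The minimizer $w_*$ is unique and even. The infimum is approached by truncations of the resonant single-axis pulse*

$$H=\tfrac12\dot\theta\,\sigma_x,\qquad\theta(t)=\tfrac\pi2+\operatorname{sgn}(t)\arccos w_*(t). \tag{6}$$

*Proof.* In any inversion, $\mathbf r$ travels from $\hat z$ to $-\hat z$, so it lies on the equator at some time $t_0$. Set $w(t)=\mathbf r(t_0)\cdot\mathbf r(t_0+t)$. Then $\arccos w$ is the spherical distance from $\mathbf r(t_0)$, which is $\Omega_m$-Lipschitz, so $w\in K$. Since $w$ is one Cartesian component of $(r_x,r_y)$, we have $\varepsilon\ge\frac14\|w\|_S^2$.

Conversely, let $w\in K$ have compact support. Up to a time translation, Eq. (6) with $w$ in place of $w_*$ defines an admissible pulse, and $\theta$ runs from 0 to $\pi$. The only nonzero transverse component of $\mathbf r$ is $\pm\sin\theta=\pm w$. Hence $\varepsilon=\frac14\|w\|_S^2$.

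Any $w\in K$ of finite norm is Lipschitz and square integrable, so it tends to zero at infinity. Beyond a large $|t|$, replace $\arcsin w$ by a ramp to zero with slope of magnitude $\Omega_m$. The resulting functions lie in $K$, have compact support, and converge to $w$ in norm.

Finally, the finite-norm elements of $K$ form a nonempty closed convex subset of a Hilbert space. The minimizer therefore exists and is unique, and time-reversal symmetry makes it even. ∎

Thus chirps, composite phases and quadrature corrections cannot lower the optimum for a two-level system, whatever the shape of the PSD. When the amplitude limit is lifted, Eq. (5) has a closed-form solution.

**Result 3.** *Let $S$ be in class B and define $J=\int d\omega/(2\pi S)$. Every exact inversion, with any number of levels, has $\varepsilon\ge\varepsilon_\infty$, where*

$$\varepsilon_\infty=\frac1{4J}=\frac{\pi^2}{2}\left[\int_0^\infty\frac{df}{f^2\mathcal L(f)}\right]^{-1}. \tag{7}$$

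*For a qubit, $\varepsilon_*(S,\Omega_m)\to\varepsilon_\infty$ as $\Omega_m\to\infty$.*

*Proof.* At some time $t_0$ we have $\langle N\rangle=1/2$. Every integer is at least $1/2$ away from this value, so $|W(t_0)|\ge1$. Fourier inversion and the Cauchy–Schwarz inequality give $1\le|W(t_0)|^2\le J\,\|W\|_S^2$.

For the converse, let $G$ have Fourier transform $1/(JS)$. Then $G(0)=\max|G|=1$ and $\|G\|_S^2=1/J$. Approximate $G$ in $H^1$, and hence uniformly, by smooth functions of compact support. Rescale and translate each so that $w(0)=\max|w|=1$. Their squared norms still tend to $1/J$.

A nonnegative function $F$ on $\mathbb R$ with $|\ddot F|\le C$ obeys $\dot F^2\le2CF$. Applying this to $1\pm w$, with $C=\max|\ddot w|$, gives $\dot w^2\le2C(1-w^2)$. Each approximant therefore lies in $K$ once $\Omega_m^2\ge2C$. ∎

The same argument covers other qubit gates at leading order. Suppose a gate turns the $z$-axis through an angle $\beta\in(0,\pi]$. A constant shift of the reference phase moves its error vector $\int\phi\,\dot{\mathbf r}\,dt$ along the chord $\mathbf r(T)-\mathbf r(0)$. Let $\Pi$ project orthogonally to this chord. The part of the process infidelity that no choice of reference phase removes is then $\frac14\|\Pi(\mathbf r-\mathbf r(0))\|_S^2$. Its infimum over all pulses is

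$$\varepsilon_\infty(\beta)=\frac{\sin^4(\beta/4)}{J}. \tag{8}$$

Indeed, $|\Pi\mathbf r(0)|=\cos(\beta/2)$, while $|\Pi\mathbf r|=1$ when $\mathbf r$ crosses the plane that bisects the chord. Cauchy–Schwarz gives the lower bound $[1-\cos(\beta/2)]^2/4J$.

To approach it, follow the great circle from $\mathbf r(0)$ to $\mathbf r(T)$, at the angle $\operatorname{sgn}(t)\arccos[\cos\frac\beta2+(1-\cos\frac\beta2)w(t)]$ from its midpoint, with $w$ as in the preceding proof. Rotations about $z$, which commute with the noise, complete the gate.

### A lower bound valid to all orders

Results 2 and 3 leave open whether a very long pulse, or one recalibrated to cancel residual AM, could do better through higher-order effects. We now rule this out.

Choose a nonzero real function $g\in L^2$ supported in $[-\ell,\ell]$, and define

$$I=\int\frac{|\hat g|^2}{S}\frac{d\omega}{2\pi},\qquad a=n_{\max}\|g\|_1,\qquad\sigma_\ell^2=\max_{0\le t\le2\ell}\mathbb E[\phi(t)-\phi(0)]^2 .$$

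Let $\Delta_\psi Y$ denote the standard deviation of an operator $Y$ in the state $\psi$. Define

$$c(g)=\inf\,2\,\Delta_\psi\!\Big(\int g(t)N(t)\,dt\Big),$$

where the infimum runs over admissible Hamiltonians on $[-\ell,\ell]$ and states with $\langle\psi|N|\psi\rangle=1/2$. We have $c(g)\le a$, and

$$c(g)\ge\Big|\int g\Big|-\Omega_m\int|t\,g|\quad\text{in general},\qquad c(g)\ge\inf_{w\in K}\int g\,w\quad\text{for a qubit}. \tag{9}$$

The first inequality follows from $2\Delta_\psi N\ge1$ and $\|N(t)-N\|\le\Omega_m|t|/2$. For the second, the quantity inside the infimum defining $c(g)$ is the length of the part of $\int g\,\mathbf r$ orthogonal to the Bloch vector of $\psi$. The vector $\mathbf r(0)=\hat z$ is orthogonal to that Bloch vector, and $\mathbf r(0)\cdot\mathbf r(t)\in K$.

**Result 4.** *Let $S$ be in class A and $0<v\le1/I$. Every admissible control, exact or not and of any duration, satisfies*

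$$P\ge\frac v4\Big[c(g)-a\big(2\Omega_m\ell\,\sigma_\ell+\sqrt3\,a\sqrt v\big)\Big]_+^2. \tag{10}$$

*Proof.* We may assume $\sqrt3\,a\sqrt v<1$, since otherwise the bound is zero. Fix $\phi(-\ell)=0$.

*Step 1: locating the crossing from the past alone.* Let $\mathcal F_s$ be generated by the phase increments before time $s\ge-\ell$. The predicted phase $\bar\phi_s(t)=\mathbb E[\phi(t)|\mathcal F_s]$ equals $\phi(t)$ for $t\le s$. The residual $\phi-\bar\phi_s$ is independent of $\mathcal F_s$.

By stationarity, the residual has variance $V(t-s)$ for some function $V$. This function is nondecreasing, vanishes for negative arguments, and is at most $\sigma_\ell^2$ on $[0,2\ell]$. Orthogonality of successive predictions gives

$$\mathbb E|\bar\phi_{s+\delta}(t)-\bar\phi_s(t)|^2=V(t-s)-V(t-s-\delta).$$

Let $\nu_s$ be the mean of $N$ in the predicted state $U_{\bar\phi_s}(s+\ell,-\ell)|0\rangle$. It is $\mathcal F_s$-measurable, with $\nu_{-\ell}=0$ and $\nu_T\ge1-p$. By Eq. (1),

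$$|\nu_{s+\delta}-\nu_s|\le\frac{\Omega_m\delta}{2}+\frac{n_{\max}\Omega_m}{2}\int_s^{s+\ell}|\bar\phi_{s+\delta}-\bar\phi_s|\,dt .$$

Gaussian moments, together with the Minkowski and Cauchy–Schwarz inequalities, bound the $L^4$ norm of this integral by $3^{1/4}\sqrt{\ell\delta}\,\sigma_\ell$. Hence $\mathbb E|\nu_{s+\delta}-\nu_s|^4=O(\delta^2)$.

Divide $[-\ell,T]$ into a grid of spacing $\delta$ and fix $\eta>0$. By Markov's inequality and a union bound, the probability that some step of $\nu$ exceeds $\eta$ is $O(\delta)$.

Let $E_s$ be the event that $s$ is the first grid point with $\nu_s\ge1/2$ and that $\nu_s\le1/2+\eta$. These events are disjoint, and $E_s\in\mathcal F_s$. Apart from an event of probability $O(\delta)$, either some $E_s$ occurs or $p>1/2$.

*Step 2: extracting an independent kick.* Fix a grid point $s$. Put $g_s(t)=g(t-s-\ell)$ and $h(t)=\int_{-\infty}^tg_s$, so that $h=0$ before time $s$. Define

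$$\xi=\int k\,d\phi+\xi',\qquad\hat k=v\,\hat g_s/S,$$

where $\xi'$ is an auxiliary independent centered Gaussian of variance $v-v^2I\ge0$.

Then $\mathbb E\xi^2=v$ and $\mathbb E[\xi\phi(t)]=v\,h(t)$. The process $\chi=\phi-\xi h$ is therefore independent of $\xi$. It coincides with $\phi$ before time $s$, so it determines $\mathcal F_s$ and $\bar\phi_s$.

Both $\xi$ and $\phi-\bar\phi_s$ are uncorrelated with the past, so $\chi-\bar\phi_s$ is independent of $\mathcal F_s$. Its variance is $V(t-s)-vh(t)^2$, which is at most $\sigma_\ell^2$ on $[s,s+2\ell]$.

*Step 3: the kick cannot be undone.* Let $\psi$ be the actual state at time $s$, and put $N_\chi(t)=U_\chi(t,s)^\dagger N\,U_\chi(t,s)$. Multiplying the evolving state by $e^{i\xi h(t)N}$ preserves populations and changes the Hamiltonian to $H_\chi-\xi g_sN$. In the interaction picture of $H_\chi$,

$$p=\|QX\psi\|^2,\qquad X=\mathcal T\exp\Big(i\xi\int g_s\,[N_\chi-\langle N_\chi\rangle_\psi]\,dt\Big).$$

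Here $Q$ projects orthogonally to a single vector that depends on $\chi$ but not on $\xi$. Subtracting the mean has changed only a global phase.

Write $Y_\chi=\int g_sN_\chi\,dt$ and $y=(Y_\chi-\langle Y_\chi\rangle_\psi)\psi$. Then $y\perp\psi$ and $|y|=\Delta_\psi Y_\chi\le a/2$. The Dyson expansion gives

$$X\psi=\psi+i\xi y+R,\qquad|R|\le a^2\xi^2/2 .$$

Since $Q$ removes only one direction, Bessel's inequality gives $\|Q\psi\|^2+\|Qy\|^2/|y|^2\ge1$ whenever $y\ne0$. Using $v|y|^2\le1$ and averaging over $\xi$, we obtain

$$\mathbb E_\xi\|Q(\psi+i\xi y)\|^2=\|Q\psi\|^2+v\|Qy\|^2\ge v|y|^2. \tag{11}$$

*Step 4: collecting the estimates.* Define $c_\eta$ like $c(g)$, but allowing $1/2\le\langle N\rangle\le1/2+\eta$. The standard deviation is Lipschitz in $\psi$, uniformly over controls, and the unit sphere is compact. Hence $c_\eta\to c(g)$ as $\eta\to0$.

The Hamiltonian $H_{\bar\phi_s}$ is admissible. Taking $s+\ell$ as the time origin therefore gives $\Delta_\psi Y_{\bar\phi_s}\ge c_\eta/2$ on $E_s$. By Eq. (1),

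$$\|Y_\chi-Y_{\bar\phi_s}\|\le\frac{a\Omega_m}{2}\int_s^{s+2\ell}|\chi-\bar\phi_s|\,dt .$$

By Step 2, the rms value of the right-hand side, conditional on $\mathcal F_s$, is at most $a\Omega_m\ell\sigma_\ell$. The conditional rms value of $R$ is at most $\sqrt3\,a^2v/2$. Equation (11) and the triangle inequality now give, on $E_s$,

$$\mathbb E[p\,|\,\mathcal F_s]^{1/2}\ge\sqrt v\Big(\frac{c_\eta}{2}-a\Omega_m\ell\sigma_\ell\Big)-\frac{\sqrt3}{2}a^2v .$$

The right-hand side is below $1/2$, so the squared positive part also bounds $p$ from below on the event $p>1/2$. Sum over the disjoint events, then let $\delta\to0$ and finally $\eta\to0$. ∎

The duration $T$ does not appear in Eq. (10). This allows us to optimize the exact error before taking the weak-noise limit.

**Result 5.** *Let $P_*(S,\Omega_m)$ be the infimum of $P$ over all admissible qubit controls. For $S$ in class A,*

$$\lim_{\lambda\to0}\frac{P_*(\lambda S,\Omega_m)}{\lambda}=\varepsilon_*(S,\Omega_m). \tag{12}$$

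*Proof.* Applying Result 1 to each fixed exact pulse shows that the upper limit is at most $\varepsilon_*$. Result 4, with $v=\lambda/I$, shows that the lower limit is at least $c(g)^2/4I$ for every $g$.

Take $0<\rho<2\sqrt{\varepsilon_*}$. By Eq. (5), the convex sets $K$ and $\{w:\|w\|_S\le\rho\}$ are disjoint. Both are compact in the weak topology on $L^2_{\rm loc}$ generated by compactly supported $L^2$ functions. The Hahn–Banach separation theorem provides such a function $g$ with

$$\inf_{w\in K}\int gw>\sup_{\|w\|_S\le\rho}\int gw=\rho\sqrt I .$$

Equation (9) then gives $c(g)^2/4I>\rho^2/4$. Let $\rho\uparrow2\sqrt{\varepsilon_*}$. ∎

The closed form (7) also survives this order of limits. For $S$ in class B, the capped spectrum $\min(S,M)$ is in class A. A box function $g$ of unit area has $I\le J+1/(2\ell M)$ and $c(g)\ge1-\Omega_m\ell/2$. Letting $\lambda\to0$, then $M\to\infty$, then $\ell\to0$ in Eq. (10) gives the lower bound $1/4J$ for any number of levels.

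### Application to realistic noise PSDs

Equation (7) ranks the offsets without reference to any pulse. A weak additional noise band of phase variance $\sigma^2$ at offset $f$ raises the limit, to first order, by

$$\delta\varepsilon_\infty=\frac{\varepsilon_\infty^2\,\sigma^2}{\pi^2\,[f\mathcal L(f)]^2}.$$

At equal power, the most harmful offset is therefore the one that minimizes $f\mathcal L(f)$. Moreover, if a band supplies a fraction $q$ of the integral $J$, any increase of the noise within that band multiplies $\varepsilon_\infty$ by at most $1/(1-q)$.

Consider the flicker-free Leeson spectrum [18], $\mathcal L=\mathcal L_0(1+f_c^2/f^2)$. Equation (7) gives

$$\varepsilon_\infty=\pi\mathcal L_0f_c .$$

Half of $J$ comes from each side of the corner $f_c$. The offsets below $f_c/100$ carry nearly all the phase variance but supply only 0.64% of $J$. Lowering the floor by 10 dB is worth exactly as much as lowering the $1/f^2$ part by 10 dB. Thus neither the high-offset dominance of Ref. [1] nor the low-offset dominance of Ref. [8] carries over to optimized pulses.

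For this spectrum, Eq. (5) can be solved at any Rabi frequency. Put $\kappa=2\pi f_c$, $x=\kappa/\Omega_m$ and $u=\arccos w$. Then

$$\|w\|_S^2=\mathcal L_0\int(\dot u^2\sin^2u+\kappa^2\cos^2u)\,dt .$$

The integrand is at least $|\dot u|\,m(u)$, where

$$m(u)=\inf_{0<z\le\Omega_m}\big(z\sin^2u+\kappa^2\cos^2u/z\big).$$

For $0<u<\pi/2$, this infimum is attained at $z=\min(\Omega_m,\kappa\cot u)$. On each half-line, $u$ runs from 0 to $\pi/2$. Hence $\|w\|_S^2\ge2\mathcal L_0\int_0^{\pi/2}m\,du$, with equality when $u$ increases at the minimizing rate. Evaluating the integral gives

$$\varepsilon_*=\frac{\mathcal L_0\kappa}{4}\Big[1+\Big(x+\frac1x\Big)\arctan x\Big]. \tag{13}$$

The optimal pulse has $\Omega=\Omega_m$ for $|t|\le t_1=\arctan(x)/\Omega_m$, and

$$\Omega(t)=\kappa\big[(1+x^2)\,e^{2\kappa(|t|-t_1)}-1\big]^{-1/2}\qquad(|t|>t_1).$$

The limit $x\to\infty$ recovers the flat pulse of Lu *et al.* [13]. A rectangular pulse at $\Omega_m$ has $\varepsilon=\frac\pi8\mathcal L_0\kappa(x+1/x)$. Even at its best Rabi frequency, it exceeds $\varepsilon_\infty$ by a factor $\pi/2$.

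Since the norm is a local integral for this spectrum, it splits at each visit to a pole. Any train of $n$ exact inversions therefore has $\varepsilon\ge n\varepsilon_*$.

As a finite-noise example, take a floor of $-140$ dBc/Hz, $f_c=2$ MHz and $\Omega_m/2\pi=10$ MHz. Divide the spectrum by $1+\omega^2/\omega_r^2$, with $\omega_r/2\pi=500$ MHz. The phase is then a Brownian motion with diffusion constant $\mathcal L_0\kappa^2$, plus a stationary process of variance at most $\mathcal L_0\omega_r/2$.

- **Lower bound.** Use a unit-area box with $\ell=1$ ns. Then $I\le1/(2\mathcal L_0\kappa)+1/(2\ell\mathcal L_0\omega_r^2)$, so we may take $v=2.51\times10^{-7}$. Also $\sigma_\ell\le5.61\times10^{-3}$. For a qubit, every $w\in K$ satisfies $w\ge\cos\Omega_mt$ on the box, so $c(g)\ge\sin(\Omega_m\ell)/(\Omega_m\ell)$. For a three-level transmon with the same limit on the 0–1 Rabi frequency, we use the first bound in Eq. (9) with $\sqrt3\,\Omega_m$ and $n_{\max}=2$.
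- **Upper bound.** Cut the optimal profile at $w=0.1$ and finish with linear ramps of duration $1/\kappa$. This adds $\mathcal L_0\kappa/600$ to Eq. (13), so $\varepsilon\le6.39\times10^{-8}$. Referring the Brownian part to the pulse center gives $\sigma^2\le1.62\times10^{-5}$. We then apply Eq. (3) with $b=\pi/2$.

| Control | Inversion error |
|---|---|
| Rectangular 50 ns pulse (leading order, ideal floor) | $2.6\times10^{-7}$ |
| Truncated optimal pulse, 0.53 µs (all orders) | $P\le6.8\times10^{-8}$ |
| Every admissible qubit control (all orders) | $P\ge6.2\times10^{-8}$ |
| Every admissible three-level control (all orders) | $P\ge5.5\times10^{-8}$ |

The best achievable qubit error for this oscillator is thus fixed to within 10%, with residual AM and all higher orders included.

## Conclusions

We have determined the smallest inversion error that colored oscillator phase noise allows. For a qubit with bounded Rabi frequency and weak noise, it is given by the convex problem (5). With a white floor and no amplitude limit, it reduces to the single integral (7). The bound (10) holds at finite noise strength for every open-loop control, including controls that use leakage levels.

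These results assume Gaussian noise and the rotating-wave approximation. They omit energy relaxation, which favors shorter pulses and would dominate the example above in present transmons. Attainability is proved for two-level systems, while the statements about other rotation angles and optimized pulse trains are at leading order. Within this scope, the band that limits an oscillator can be read from its data sheet: it lies around the minimum of $f\mathcal L(f)$.

## References

1. H. Ball, W. D. Oliver, and M. J. Biercuk, *npj Quantum Inf.* **2**, 16033 (2016).
2. A. G. Kofman and G. Kurizki, *Phys. Rev. Lett.* **87**, 270405 (2001).
3. T. J. Green, J. Sastrawan, H. Uys, and M. J. Biercuk, *New J. Phys.* **15**, 095004 (2013).
4. J. P. G. van Dijk *et al.*, *Phys. Rev. Appl.* **12**, 044054 (2019).
5. M. L. Day, P. J. Low, B. White, R. Islam, and C. Senko, *npj Quantum Inf.* **8**, 72 (2022).
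6. X. Jiang, J. Scott, M. Friesen, and M. Saffman, *Phys. Rev. A* **107**, 042611 (2023).
7. H. Nakav, R. Finkelstein, L. Peleg, N. Akerman, and R. Ozeri, *Phys. Rev. A* **107**, 042622 (2023).
8. A. Barsotti, P. Marconcini, G. Procissi, and M. Macucci, Impact of control signal phase noise on qubit fidelity, arXiv:2601.09014.
9. P. S. Borisov and A. R. Safin, Reducing master-clock phase-noise infidelity in quantum processors with a room-temperature sapphire oscillator, arXiv:2612.49501.
10. A. Cao *et al.*, High-fidelity single-qubit gates for optical qubits, arXiv:2612.46369.
11. G. Gordon, G. Kurizki, and D. A. Lidar, *Phys. Rev. Lett.* **101**, 010403 (2008).
12. K. C. Young, D. J. Gorman, and K. B. Whaley, Fighting dephasing noise with robust optimal control, arXiv:1005.5418.
13. X.-J. Lu, X. Chen, A. Ruschhaupt, D. Alonso, S. Guérin, and J. G. Muga, Fast and robust population transfer in two-level quantum systems with dephasing noise and/or systematic frequency errors, arXiv:1305.6127.
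14. K. Khodjasteh, T. Erdélyi, and L. Viola, *Phys. Rev. A* **83**, 020305 (2011).
15. F. Riberi, G. Paz-Silva, and L. Viola, Precision bounds for frequency estimation under collective dephasing and open-loop control, arXiv:2603.23804.
16. A. N. Kolmogorov, *Izv. Akad. Nauk SSSR Ser. Mat.* **5**, 3 (1941).
17. R. H. Cameron and W. T. Martin, *Ann. Math.* **45**, 386 (1944).
18. D. B. Leeson, *Proc. IEEE* **54**, 329 (1966).
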